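# Exact Minimax Rates and the Suboptimality of Maximum Likelihood in Multivariate Deviated Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deviated model $(1-\lambda)h_0+\lambda f(\cdot|\mu,\Sigma)$, where $h_0$ is known and the parameters may vary with the sample size $n$. Do, Nguyen, Nguyen and Ho bounded the weighted squared risks of the maximum likelihood estimator (MLE) above by $\log^2 n/n$, and the minimax risks below by $n^{-1-\varepsilon}$. We show that in all three of their settings the minimax risks have exact order $1/n$ on the whole parameter space. The MLE need not attain this rate: under their hypotheses its risk can have exact order $\log n/n$. When $h_0=N(\mu_0,\Sigma_0)$ and $f$ is Gaussian, its risk has order $1/n$ if every admissible covariance satisfies $\Sigma\prec2\Sigma_0$, and order $\log\log n/n$ otherwise. We also compute the Total Variation distance in the Gaussian model up to constants. This gives sharp local rates, which can be polynomially faster than the known ones for all three parameters.

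## 1 Introduction

In multiple testing and in contamination problems, most observations follow a known reference density $h_0$ and an unknown fraction departs from it. The *multivariate deviated model* describes such data by
$$p_G=(1-\lambda)h_0+\lambda f_\theta,\qquad G=(\lambda,\theta)\in\Xi:=[0,1]\times\Gamma,$$
where $f_\theta=f(\cdot|\mu,\Sigma)$ is a density on $\mathbb R^d$ and $\theta=(\mu,\Sigma)\in\Gamma:=\Theta\times\Omega$. The model degenerates when $\lambda\to0$ and when $f_\theta\to h_0$, so rates that are uniform in $G$ require weighted losses. Do, Nguyen, Nguyen and Ho [5] identified such losses. In their Theorems 4.1, A.1 and A.2, the MLE has squared risk $O(\log^2n/n)$, and the minimax risk is at least of order $n^{-1-\varepsilon}$ for each $\varepsilon>0$. This leaves open the exact rate, and whether the MLE attains it.

**Problem setup.** We observe an i.i.d. sample $X_1,\dots,X_n$ from $p_*=p_{G_*}$, where $G_*=(\lambda^*,\theta^*)$ may depend on $n$. Throughout, $\Gamma$ is compact and convex with nonempty interior. We write $\widehat G_n$ for any maximizer of the likelihood over $\Xi$.

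**Contribution.** Our results are as follows.

**1. The minimax rate.** In the distinguishable, strongly identifiable and Gaussian settings of [5], the minimax squared risks have order $1/n$ (Theorem 4.1). The upper bound holds on all of $\Xi$ and needs no entropy, tail or Lipschitz condition.

**2. The MLE with a general kernel.** The MLE attains $1/n$ under a square integrability condition. However, there is a model satisfying all hypotheses of [5, Theorem 4.1] in which its risk has exact order $\log n/n$, the worst order these hypotheses allow (Theorem 4.2).

**3. The MLE with a Gaussian kernel.** For $h_0=N(\mu_0,\Sigma_0)$, the MLE is minimax optimal if and only if $\Sigma\prec2\Sigma_0$ throughout $\Omega$. Otherwise its risk has exact order $\log\log n/n$. The loss occurs only within Total Variation distance $O(\sqrt{\log\log n/n})$ of $h_0$ (Theorem 4.3).

**4. Local rates.** We replace the one-sided Gaussian inverse bound of [5] by a two-sided formula (Theorem 3.2). From it we derive matching local upper and lower bounds for each of $\lambda$, $\mu$ and $\Sigma$ (Theorem 4.4).

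**Comparison with minimum distance methods.** For location families, Gadat et al. [8] obtained the upper bound $\log^2n/n$ with an $L^2$ contrast, and the lower bound $1/n$ for suitable kernels. Minimum distance estimators are a standard way to avoid logarithms in finite mixtures [3, 13, 21], and ours is of the kernel type studied in [21]. Nguyen et al. [18] recently obtained logarithm-free rates for a moment estimator in location-scale Gaussian mixtures. There all components are unknown, and the minimax results keep the weights away from zero. Here one component is known and the other weight may vanish.

**Other related work.** Local entropy bounds for location mixtures appear in [7, 9, 15]. In the normal location model with an *unbounded* mean, the likelihood ratio diverges at the rate $\log\log n$ [2, 12, 17], with a corresponding loss of power [11]. Our lower bound for the MLE uses the same mechanism of many nearly orthogonal scores, but on a compact parameter set. It is known that the Fisher information for the weight can be infinite once a variance ratio exceeds two [4]. The role of the first four moments in a two-component Gaussian cluster was identified in [14].

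**Organization.** Section 2 fixes the settings and gives rates for density estimation. Section 3 relates distances between densities to distances between parameters. Section 4 contains the main theorems, Section 5 gives examples, and Section 6 concludes. All proofs are in the appendices.

**Notations.** Norms are Euclidean or Frobenius. We write $V(p,q)=\frac12\int|p-q|$ and $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$, so that $V\le\sqrt2h$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend on the model but not on $n$ or on the parameters. We take $n\ge16$ and set $\ell_n=\log\log n$.

## 2 Preliminaries

### 2.1 Identifiability Conditions

We work in the three settings of [5]. Linear relations are understood almost everywhere. In the first two settings, $\theta$ may be any Euclidean parameter.

- **(I) Distinguishable.** The map $\theta\mapsto f_\theta(x)$ is $C^1$ for each $x$. Every relation $\eta_1f_{\theta_1}+\eta_2f_{\theta_2}+\eta_3h_0=0$ with $\theta_1\neq\theta_2$ and $\eta_1\eta_2\le0$ is trivial. For each $\theta$, the functions $h_0$ and $\partial^\alpha f_\theta$, $|\alpha|\le1$, are linearly independent.
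- **(II) Strongly identifiable.** The map $\theta\mapsto f_\theta(x)$ is $C^2$ for each $x$, and $h_0=f_{\theta_0}$ with $\theta_0\in\Gamma$. For finitely many distinct $\theta_i$, the functions $\partial^\alpha f_{\theta_i}$, $|\alpha|\le2$, are linearly independent.
- **(III) Gaussian.** The kernel $f_\theta$ is the $N(\mu,\Sigma)$ density, and $h_0=f_{\theta_0}$ with $\theta_0=(\mu_0,\Sigma_0)$ interior to $\Gamma$.

In (II) and (III) put $u=\theta-\theta_0$. In (III) write $u=(m,S)=(\mu-\mu_0,\Sigma-\Sigma_0)$.

Let $N=\|\cdot\|$ in (I) and (II), and $N(m,S)=\|m\|^2+\|S\|$ in (III). Let $r=1$ in (I), and $r=N(u)$ otherwise. The losses of an estimate $G'$ of $G$ are
$$L_1(G',G)=\lambda\, r\,N(\theta'-\theta),\qquad L_2(G',G)=r^2|\lambda'-\lambda|.$$
Up to constants, $L_1^2$ and $L_2^2$ are the losses in [5, Theorems 4.1, A.1, A.2].

We use two regularity conditions, each for some $c_0>0$. The first is assumption (S.1) of [5].

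**(S)** The integrals $\int(\partial^\alpha f_\theta)^2/f_{\theta'}$ are bounded over $|\alpha|\le1$ and $\|\theta-\theta'\|\le c_0$.

**(E)** Let $k=1,3,6$ in (I), (II), (III) respectively. The kernel is $C^k$ in $\theta$, and $F_\theta:=\max_{|\alpha|\le k}\sup_{\theta'\in\Gamma,\,\|\theta'-\theta\|\le c_0}|\partial^\alpha f_{\theta'}|$ satisfies
$$\sup_\theta\int F_\theta^2/f_\theta<\infty,\qquad \sup_\theta\int F_\theta^2/h_0<\infty.$$

Gaussian kernels always satisfy (S) and the first half of (E). The second half holds, for example, when $h_0$ is Cauchy. In (III) it holds exactly when $\Sigma\prec2\Sigma_0$ for all $\Sigma\in\Omega$.

### 2.2 Rates of Density Estimation

We seek the tail bound
$$\mathbb P_{G_*}\big(h(p_{\widehat G_n},p_*)>t/\sqrt n\big)\le Ce^{-ct^2}.\tag{1}$$
Under the bracketing entropy assumption A2 of [5], it holds for $t\ge C\sqrt{\log n}$ [5, Appendix B.1].

**Theorem 2.1.** *The bound (1) holds in each of the following cases.*

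*(a) In any of the three settings under (E): for all $G_*$ and all $t>0$.*

*(b) For a Gaussian kernel and an arbitrary density $h_0$: for all $G_*$ and all $t\ge C\sqrt{\ell_n}$.*

*(c) In setting (III): for all $t>0$, provided $\lambda^*\|u^*\|\ge C\sqrt{\ell_n/n}$.*

The proof is in Appendix B. Parts (b) and (c) place no restriction on the ratio of the covariances.

## 3 From Densities to Parameters

In (I) and (II), let $\bar F(x)$ be the largest value of $|\partial^\alpha f_\theta(x)|$ over $\theta\in\Gamma$ and $|\alpha|\le1$, respectively $|\alpha|\le2$. Put $\rho=e^{-\|x\|^2}/(1+\bar F)$. In (III) put $\rho=1$. For a finite signed measure $\nu$ define
$$\|\nu\|_\rho^2=\int\Big|\int e^{it^\top x}\rho(x)\,\nu(dx)\Big|^2\phi(t)\,dt,$$
where $\phi$ is the standard Gaussian density. This is a Hilbert norm, and $\|p-q\|_\rho\le2V(p,q)$.

We define a symmetric function $\mathcal W(G,G')$ by giving its value for $\lambda\le\lambda'$. We write $\tau=\lambda/\lambda'$, with $0/0=1$.

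### 3.1 Distinguishable Settings

Put $\mathcal W(G,G')=(\lambda'-\lambda)+\lambda'\|\theta'-\theta\|$. The next result is the lower bound of [5, Theorem 3.3] in a weaker norm.

**Theorem 3.1.** *In setting (I), $\|p_G-p_{G'}\|_\rho\gtrsim\mathcal W(G,G')$.*

### 3.2 Non-distinguishable Settings

In (II) put $u_s=su$ and $\omega_s(u)=r^2$. In (III) put
$$u_s=\big(sm,\ sS+s(1-s)mm^\top\big),\qquad \omega_s(u)=\|m\|\,\big\|3S+(1-2s)mm^\top\big\|+r^2 .$$
For $s\in[0,1]$, the Gaussian with parameter $\theta_0+u_s$ has the same mean and covariance as $(1-s)h_0+sf_\theta$. In both settings define
$$\mathcal W(G,G')=\lambda'\|u'-u_\tau\|+\lambda|1-\tau|\,\omega_\tau(u).\tag{2}$$

**Theorem 3.2.** *In settings (II) and (III), $\|p_G-p_{G'}\|_\rho\gtrsim\mathcal W(G,G')$. In (III), and in (II) when $\int\bar F<\infty$,*
$$V(p_G,p_{G'})\asymp\mathcal W(G,G')\qquad\text{for all }G,G'\in\Xi .$$
*In (III), $V(p_G,p_{G'})$ remains comparable to the right side of (2) when $1<\tau\le2$.*

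**Corollary 3.3.** *In all three settings, for $\lambda\le\lambda'$ and $\mathcal W=\mathcal W(G,G')$,*
$$\lambda'r'\le\lambda r+C\mathcal W,\qquad(\lambda r+\lambda'r')N(\theta-\theta')\lesssim\mathcal W,\qquad(1-\tau)(\lambda r^2+\lambda'r'^2)\lesssim\mathcal W.\tag{3}$$
*If $r$ and $r'$ are bounded below by a positive constant, then*
$$(\lambda'-\lambda)+\lambda'\|\theta'-\theta\|\lesssim\mathcal W.\tag{4}$$

The proofs are in Appendix A. The inequalities (3) recover the inverse bounds of [5, Theorems 3.5 and 3.6]. Formula (2) is stronger in two ways. It is linear, rather than quadratic, in the error of the mean. It also contains a third-moment term, which dominates $r^2$ unless $m$ is very small or $3S$ is close to $(2\tau-1)mm^\top$.

## 4 Minimax Lower Bounds and Convergence Rates

Let $P_n$ be the empirical measure, and let $\widetilde G_n=(\tilde\lambda,\tilde\theta)$ minimize $\|P_n-p_G\|_\rho$ over $\Xi$. Let $\check G_n$ be $\widetilde G_n$ with $\tilde\lambda$ replaced by $0$ whenever $\tilde\lambda\tilde r^2<n^{-1/2}$.

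**Theorem 4.1 (Minimax rate).** *In each of the three settings the following hold for $i=1,2$.*

*(a) (Lower bound) Under (S), every estimator $\bar G_n$ satisfies $\sup_{G\in\Xi}\mathbb E_GL_i^2(\bar G_n,G)\gtrsim1/n$.*

*(b) (Upper bound) With no further assumption, $\sup_{G\in\Xi}\mathbb E_GL_i^2(\check G_n,G)\lesssim1/n$.*

For the MLE, put
$$\mathcal R_n=\sup_{G\in\Xi}\mathbb E_GL_1^2(\widehat G_n,G),\qquad\Xi_n=\{G\in\Xi:\lambda r^2\ge C_*\sqrt{\log n/n}\},$$
where $C_*$ is a large constant. For large $n$, the set $\Xi_n$ contains the sets $\Xi_1(l_n)$ and $\Xi_2(l_n)$ to which [5, Theorems A.1(b), A.2(b)] are restricted.

**Theorem 4.2 (MLE, general kernels).**

*(a) Under (E), $\mathcal R_n\lesssim1/n$. Moreover, $\mathbb E_GL_2^2(\widehat G_n,G)\lesssim1/n$ on $\Xi$ in (I), and on $\Xi_n$ in (II) and (III).*

*(b) Under assumption A2 of [5], $\mathcal R_n\lesssim\log n/n$. There is a model in setting (I), satisfying all hypotheses of [5, Theorem 4.1], for which $\mathcal R_n\asymp\log n/n$.*

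**Theorem 4.3 (MLE, Gaussian kernels).**

*(a) In setting (III), for every $d\geq 1$,*
$$\mathcal R_n\asymp\begin{cases}1/n&\text{if }\Sigma\prec2\Sigma_0\text{ for all }\Sigma\in\Omega,\\[2pt] \log\log n/n&\text{otherwise.}\end{cases}$$
*The maximal risks of the MLE under $V^2$ and $h^2$, and the minimax risk under $h^2$, have this same order.*

*(b) In setting (III), for any $\Omega$, we have $\mathbb E_GL_1^2(\widehat G_n,G)\lesssim1/n$ whenever $\lambda\|u\|\ge C\sqrt{\ell_n/n}$. Also $\mathbb E_GL_2^2(\widehat G_n,G)\lesssim1/n$ on $\Xi_n$.*

*(c) In setting (I) with a Gaussian kernel and any $h_0$, both squared risks of the MLE are $O(\ell_n/n)$ on $\Xi$. For $h_0=N(0,1)$ and $\Gamma=[-1,1]\times[\frac32,2]$, we have $\mathcal R_n\asymp\ell_n/n$.*

The weighted losses do not capture the best rate at an individual point. In setting (III), given $G$ with $\lambda r>0$ and $\epsilon>0$, define
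$$\delta=\max\Big\{|z|:\ \lambda|z|\big(\|m\|\,\|3S-mm^\top+2z\,mm^\top\|+r^2\big)\le\epsilon\Big\},$$
$$R_\lambda=\lambda\delta,\qquad R_\mu=\frac\epsilon\lambda+\delta\|m\|,\qquad R_\Sigma=\frac\epsilon\lambda+\delta\|S-mm^\top\|+\delta^2\|m\|^2 .$$

**Theorem 4.4 (Local rates).** *In setting (III), let $t\ge1$ and $\epsilon=t/\sqrt n$. Suppose $\lambda r^2\ge C_0\epsilon$, where $C_0$ is a sufficiently large constant.*

*(a) (Lower bound) Suppose $\lambda\le\bar\lambda<1$, and $\theta$ lies in a compact subset $\Gamma'$ of the interior of $\Gamma$ on which $\Sigma\prec2\Sigma_0$. For each $\psi\in\{\lambda,\mu,\Sigma\}$ there is $G'$ with $h(p_G,p_{G'})\le C\epsilon$ and the following property. Under $G$ or under $G'$, any estimator of $\psi$ errs by at least $cR_\psi$ with probability at least $\frac14e^{-Ct^2}$. The constants, including $C_0$, may depend on $\bar\lambda$ and $\Gamma'$.*

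*(b) (Upper bound) With $\mathbb P_G$-probability at least $1-Ce^{-ct^2}$, the errors of $\widetilde G_n$ in $\lambda,\mu,\Sigma$ are at most $CR_\lambda,CR_\mu,CR_\Sigma$. The same holds for the MLE if $\Sigma\prec2\Sigma_0$ on $\Omega$, or if $\lambda\|u\|\ge C\sqrt{\ell_n/n}$.*

These theorems are proved in Appendix C. We add three remarks.

**(i)** In the second case of Theorem 4.3(a), no estimator reaches $1/n$ in squared Hellinger distance, although $\check G_n$ reaches it for the parameters. So an argument through a uniform Hellinger rate cannot give the minimax parameter rate.

**(ii)** We always have $\delta\le\epsilon/(\lambda r^2)$. Hence the ratio of $R_\mu$ to the rate $\sqrt{\epsilon/(\lambda r)}$ of [5] is $O(\sqrt{\epsilon/(\lambda r^2)})$, which tends to zero throughout $\Xi_2(l_n)$ for fixed $t$. If $\|3S-mm^\top\|\ge c_1r$ and $C_0\ge4/c_1$, then $R_\lambda\asymp\epsilon/(r\|u\|)$, compared with $\epsilon/r^2$ in [5].

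**(iii)** Theorem 2.1(c) also covers points where $\Sigma\prec2\Sigma_0$ fails. For any functional of $G$, it bounds the error of the MLE by the local Hellinger modulus of continuity [6] at radius $t/\sqrt n$. The two-point method shows that this modulus is also a local minimax lower bound.

## 5 Examples

Take $d=1$ and $\lambda=1/4$ in setting (III). The table lists the exponents $\gamma$ of the error rates $n^{-\gamma}$ for $(\lambda,\mu,\Sigma)$.

| True parameter | From the losses of [5] | Exact (Theorem 4.4) |
|---|---|---|
| $m=n^{-1/10},\ S=0$ | $(1/10,\ 3/20,\ 3/10)$ | $(1/5,\ 3/10,\ 2/5)$ |
| $m=n^{-1/10},\ S=m^2$ | $(1/10,\ 3/20,\ 3/10)$ | $(1/5,\ 3/10,\ 1/2)$ |
| $m=n^{-1/10},\ S=m^2/3$ | $(1/10,\ 3/20,\ 3/10)$ | $(1/10,\ 1/5,\ 3/10)$ |
| $m=0,\ S=n^{-1/8}$ | $(1/4,\ 3/16,\ 3/8)$ | $(1/4,\ 1/2,\ 3/8)$ |

The first three rows have the same order of $r$. The exact rates therefore depend on the direction of the deviation as well as on its size.

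## 6 Conclusion

The minimax squared risk in the multivariate deviated model has order $1/n$. The MLE can lose a factor $\log n$ in general. In the Gaussian model it loses exactly $\log\log n$ once the parameter set allows twice the null variance in some direction.

Three questions are not settled here. For general kernels, we prove only that (E) is sufficient for optimality of the MLE. Our logarithmic lower bounds for the parameter risk concern $L_1$ and not $L_2$. Finally, we have not tracked the dependence of the constants on $d$.

## A Proofs for the Inverse Bounds

Unless stated otherwise, $\lambda\le\lambda'$ and $\mathcal W>0$. If $\mathcal W=0$, then $p_G=p_{G'}$.

### A.1 Proof of Theorem 3.1

Put $a=(\lambda'-\lambda)/\mathcal W$ and $v=\lambda'(\theta'-\theta)/\mathcal W$, so that $a+\|v\|=1$. Then
$$\frac{p_{G'}-p_G}{\mathcal W}=a(f_\theta-h_0)+\int_0^1v^\top\nabla f_{\theta+s(\theta'-\theta)}\,ds .$$
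Suppose the $\rho$-norm of this function tends to zero along a sequence. Pass to a subsequence along which $(a,v,\theta,\theta')$ converges. Since $\rho(\bar F+h_0)$ is integrable, the pointwise limit has $\rho$-norm zero. It therefore vanishes almost everywhere.

If $\theta=\theta'$ in the limit, this contradicts first-order independence. Otherwise $\lambda'/\mathcal W$ stays bounded and bounded away from zero. Along a further subsequence, the limit is then $\eta_1f_{\theta'}-\eta_2f_\theta-ah_0$ with $\eta_1>0$ and $\eta_2\ge0$. This again contradicts (I). ∎

### A.2 Proof of Theorem 3.2

Write $f[u]=f_{\theta_0+u}$. Let $(Y_0,Y_1,Y_2)$ be uniform on the simplex and put $U=\tau Y_1+Y_2$, so that $\mathbb EU=(1+\tau)/3$. The Hermite–Genocchi formula for a second divided difference gives
$$(1-\tau)\varphi(0)+\tau\varphi(1)-\varphi(\tau)=\tfrac12\tau(1-\tau)\,\mathbb E\varphi''(U).$$
Since $p_{G'}-p_G=\lambda'\{f[u']-(1-\tau)f[0]-\tau f[u]\}$, we obtain
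$$p_{G'}-p_G=\lambda'\int_0^1(u'-u_\tau)^\top\nabla f[u_\tau+s(u'-u_\tau)]\,ds-\frac{\lambda(1-\tau)}2\,\mathbb E\,\partial_s^2f[u_s]\Big|_{s=U}.\tag{5}$$

**Setting (II).** By (5), $|p_{G'}-p_G|\le C\mathcal W\bar F$, which gives the upper bound.

For the lower bound, write $u=\|u\|e$ with $e$ a unit vector. Put $v=\lambda'(u'-\tau u)/\mathcal W$ and $a=1-\|v\|$. Then $(p_{G'}-p_G)(x)/\mathcal W=\Lambda(f[\cdot](x))$, where
$$\Lambda(\varphi)=\int_0^1v^\top\nabla\varphi(\tau u+s(u'-\tau u))\,ds-\frac a2\,\mathbb E\,e^\top\nabla^2\varphi(Uu)e .$$
If the lower bound fails, the argument of A.1 gives limiting values of $(a,v,e,u,u',\tau)$ for which $\Lambda(f[\cdot](x))=0$ almost everywhere.

The limiting vectors $v$ and $u'-\tau u$ are parallel. So the first term of $\Lambda$ is either $v^\top\nabla\varphi(u')$ or a multiple of $\varphi(u')-\varphi(\tau u)$. The second term is a multiple of a second divided difference along $e$, possibly with repeated nodes. Thus $\Lambda$ is a finite combination of point evaluations of derivatives of order at most two.

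This combination is nontrivial. If $v\ne0$ it is nonzero on a linear function, and if $v=0$ it is nonzero on a quadratic. This contradicts (II).

**Setting (III), upper bound.** Introduce the polynomials $a(t)=m^\top t$ and $b(t)=t^\top(S+mm^\top)t$, and
$$P_3=a\{3b-2(1+\tau)a^2\},\qquad P_4=3b^2-2(1+\tau+\tau^2)a^4 .$$
For polynomials of bounded degree, the norm of a product is comparable to the product of the norms. Hence
$$\|P_3\|\asymp\|m\|\,\|3S+(1-2\tau)mm^\top\|.\tag{6}$$

Let polynomials act on Gaussian densities by substituting $\nabla_\mu=-\nabla_x$ for $t$. The moment generating function of $f[u_s]$ is that of $h_0$ multiplied by $\exp(sa+sb/2-s^2a^2/2)$. Therefore
$$\partial_sf[u_s]=(a+b/2-sa^2)f[u_s],\qquad\partial_s^2f[u_s]=\{a(b-2sa^2)+(b/2-sa^2)^2\}f[u_s].$$
In the term $a(b-2sa^2)f[u_s]$, substitute $f[u_s]=h_0+\int_0^s\partial_yf[u_y]\,dy$. This gives
$$\mathbb E\,\partial_s^2f[u_s]\big|_{s=U}=\tfrac13P_3h_0+\mathbb E\Big[a(b-2Ua^2)\int_0^U(a+\tfrac b2-ya^2)f[u_y]\,dy+(\tfrac b2-Ua^2)^2f[u_U]\Big].\tag{7}$$
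Since $\|a\|\lesssim r^{1/2}$ and $\|b\|\lesssim r$, the operators inside the expectation have coefficients $O(r^2)$. Their order is at most five.

All parameters occurring in (5) and (7) lie in a fixed compact set of nondegenerate Gaussians. Indeed, the covariance of $f[u_s]$ is $(1-s)\Sigma_0+s\Sigma+s(1-s)mm^\top$. So (5)–(7) give
$$|p_{G'}(x)-p_G(x)|\le C\,\mathcal W\,e^{-c\|x\|^2}.\tag{8}$$

**Setting (III), lower bound.** The ratio of the moment generating functions of $p_G$ and $h_0$ is $1+\lambda(e^{a+(b-a^2)/2}-1)$. Write its homogeneous part of degree $k$ as $\mathsf M_k(G)/k!$. Then
$$\mathsf M_1=\lambda a,\quad\mathsf M_2=\lambda b,\quad\mathsf M_3=\lambda(3ab-2a^3),\quad\mathsf M_4=\lambda(3b^2-2a^4).$$
Put $\Delta=\sum_{k\le4}\|\mathsf M_k(G)-\mathsf M_k(G')\|$. We claim that $\Delta$ is comparable to the right side of (2) for all $\tau\in[0,2]$.

Let $G''=(\lambda',\theta_0+u_\tau)$, used only as an argument of the polynomial maps $\mathsf M_k$. Its polynomials are $(\tau a,\tau b)$. Hence $\mathsf M_k(G)-\mathsf M_k(G'')$ equals $0$ for $k=1,2$, and equals $\lambda(1-\tau)P_k$ for $k=3,4$.

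The map $(m,S)\mapsto(a,b)$ is bi-Lipschitz on bounded sets. So the first two terms of $\Delta$ are together comparable to $\lambda'\|u'-u_\tau\|$. Up to a constant, this quantity also bounds $\|\mathsf M_k(G')-\mathsf M_k(G'')\|$ for $k=3,4$. Thus
$$\Delta\asymp\lambda'\|u'-u_\tau\|+\lambda|1-\tau|(\|P_3\|+\|P_4\|).$$

Suppose $P_3=0$. Then either $a=0$ and $P_4=3b^2$, or $b=\frac23(1+\tau)a^2$ and $P_4=-\frac23(1-\tau+\tau^2)a^4$. So $P_3=P_4=0$ forces $u=0$. By compactness and homogeneity under $(m,S)\mapsto(sm,s^2S)$,
$$r^{1/2}\|P_3\|+\|P_4\|\asymp r^2.$$
With (6), this gives $\|P_3\|+\|P_4\|\asymp\omega_\tau(u)$ and proves the claim.

Now suppose that $g_j=(p_{G_j'}-p_{G_j})/\mathcal W_j$ has $\|g_j\|_\rho\to0$. By (8), the Fourier transforms of the $g_j$ are entire and locally uniformly bounded on $\mathbb C^d$. Every subsequential limit vanishes on $\mathbb R^d$, and hence identically. So all moments of $g_j$ tend to zero. This forces $\Delta_j/\mathcal W_j\to0$, a contradiction.

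The assertion for $1<\tau\le2$ follows from the claim, because $\Delta$ is symmetric. ∎

**A representation for later use.** In both (II) and (III), formulas (5) and (7) have the form
$$p_{G'}-p_G=\sum_{j=1}^Jc_j\,\Phi_j(\cdot\,;u,u',\tau),\qquad|c_j|\le C\mathcal W,\tag{9}$$
with $J$ fixed. Each $\Phi_j$ is a weighted average of a derivative of $f$, of order at most two in (II) and five in (III). The derivative is evaluated on the segment $[u_\tau,u']$ or on the curve $(u_s)_{0\le s\le1}$.

After the substitution $y=Uy'$ in (7), the weights and evaluation points are bounded Lipschitz functions of $(u,u',\tau)$. So $\Phi_j$ and its Lipschitz constant in $(u,u',\tau)$ are bounded pointwise by a constant times the envelope of the derivatives up to order three, respectively six.

### A.3 Proof of Corollary 3.3

Setting (I) is immediate. In (II) and (III), the triangle inequality gives $N(u_\tau)\le\tau r$ and $N(u-u_\tau)\le(1-\tau)r$. Put $e=\|u'-u_\tau\|$. Since $N$ is Lipschitz on bounded sets,
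$$r'\le\tau r+Ce,\qquad N(u-u')\le(1-\tau)r+Ce.$$
Together with $\lambda'e+\lambda(1-\tau)r^2\le\mathcal W$ and $\lambda'\tau=\lambda$, these yield (3).

If $r'\ge c$, the last inequality of (3) gives $\lambda'-\lambda\lesssim\mathcal W$. Then $\lambda'\|u'-u\|\le\lambda'e+C(\lambda'-\lambda)\lesssim\mathcal W$, which proves (4). ∎

## B Proofs for Density Estimation

### B.1 General Tools

Let $\hat p$ be an MLE over a class $\mathcal P$ containing the true density $p_*$, and write $\bar p=(p+p_*)/2$. Let $H_B(y,\delta)$ be the $L^2$ bracketing entropy at scale $y$ of $\{\bar p^{1/2}:h(\bar p,p_*)\le\delta\}$. Put
$$\mathcal J(\delta)=\delta\vee\int_{\delta^2/2^{13}}^\delta H_B^{1/2}(y,\delta)\,dy.$$
We use [19, Theorem 7.4] in the following form. There is a universal $C_1$ such that, if $C_1\mathcal J(\delta)\le\sqrt n\delta^2$ for all $\delta\ge\delta_n$, then
$$\mathbb P(h(\hat p,p_*)>\delta)\le C_1e^{-n\delta^2/C_1^2}\qquad\text{for all }\delta\ge\delta_n.$$

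For a function $g$ put
$$\langle g\rangle=\Big(\int\frac{g^2}{p_*+|g|}\Big)^{1/2}.$$
The map $y\mapsto y/\sqrt{p_*+y}$ is increasing and subadditive. So $\langle\cdot\rangle$ is monotone in $|g|$ and satisfies the triangle inequality. Moreover, for $s\geq 0$ and any density $p$,
$$\langle sg\rangle\le(s\vee\sqrt s)\langle g\rangle,\qquad\langle g\rangle^2\le\int\frac{g^2}{p_*}\wedge\int|g|,\qquad\langle p-p_*\rangle\le\sqrt8\,h(p,p_*).$$

Let $\mathcal F(\epsilon)=\{p-p_*:p\in\mathcal P,\ h(p,p_*)\le\epsilon\}$. We say that $\mathcal F(\epsilon)$ has *complexity* $A\ge e$ if, for every $\kappa\in[2^{-17}\epsilon,1]$, it is covered by at most $(A/\kappa)^K$ brackets $[g_-,g_+]$ with $\langle g_+-g_-\rangle\le\kappa\epsilon$. Here $K$ is a constant of the model.

**Lemma B.1.** *Suppose that for every $\epsilon\in[\epsilon_n,1]$, the class $\mathcal F(\epsilon)$ has complexity $A(\epsilon)$ and $n\epsilon^2\ge C\log A(\epsilon)$, with $C$ large enough. Then $\mathbb P(h(\hat p,p_*)>\epsilon)\le Ce^{-cn\epsilon^2}$ for all $\epsilon\ge\epsilon_n$.*

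*Proof.* We may assume $\epsilon_n\le1$ and $g_-\ge-p_*$. A bracket for $p-p_*$ gives the bracket $[\sqrt{p_*+g_-/2},\sqrt{p_*+g_+/2}]$ for $\bar p^{1/2}$. Its $L^2$ length is at most $\langle g_+-g_-\rangle$.

Also $h(p,p_*)\le4h(\bar p,p_*)$ by [19, Lemma 4.2]. Hence $\mathcal J(\delta)\lesssim\delta\sqrt{\log A(4\delta\wedge1)}$, and the cited theorem applies. ∎

**Lemma B.2.** *Suppose $\mathcal F(\epsilon)\subset\{g_\xi\}$, where $\xi$ ranges over a set of bounded dimension and diameter. If $|g_\xi-g_{\xi'}|\le\|\xi-\xi'\|H$ and $\langle H\rangle\le C\epsilon$, then $\mathcal F(\epsilon)$ has bounded complexity. The same holds for a union of two such families.*

*Proof.* Take a net of mesh $s=c\kappa^2$ and the brackets $g_\xi\pm sH$. ∎

### B.2 Proof of Theorem 2.1(a)

By Lemma B.1, it suffices to show that $\mathcal F(\epsilon)$ has bounded complexity for every $\epsilon$. Let $v_*=V(p_*,h_0)\le\lambda^*$. By Section 3, $V(p_G,h_0)\asymp\lambda$ in (I), and $V(p_G,h_0)\asymp\lambda\|u\|$ otherwise.

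We choose a small constant $a_0$, and then a small constant $\eta$. Below, $G$ ranges over the ball $h(p_G,p_*)\le\epsilon$, on which $\mathcal W(G,G_*)\lesssim\epsilon$.

**Case 1: $\epsilon\ge\eta v_*$.** Here $V(p_G,h_0)\lesssim\epsilon$. In (I), write $p_G-h_0=\lambda(f_\theta-h_0)$ and take $\xi=(\lambda/\epsilon,\theta)$. Otherwise write $p_G-h_0=\int_0^1\lambda u^\top\nabla f[su]\,ds$ and take $\xi=(\lambda u/\epsilon,u)$.

In both cases $p_G-h_0$ is bounded by $H=C\epsilon(\bar F+h_0)$, and is Lipschitz in $\xi$ with envelope $H$. (In (III), define $\bar F$ as in (II).) In particular $h_0\le p_*+H$. By (E) and compactness,
$$\langle H\rangle^2\le\int H^2/h_0\lesssim\epsilon^2.$$
Lemma B.2 applies.

From now on $\epsilon<\eta v_*$. In (II) and (III), this gives $\lambda\|u\|\asymp\lambda^*\|u^*\|\asymp v_*$. Since $N(\cdot)\gtrsim\|\cdot\|^2$, the middle inequality of (3) gives
$$(\|u\|+\|u^*\|)\|u-u^*\|^2\lesssim\eta.$$
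So $\|u-u^*\|\le a_0/2$ when $\eta$ is small.

**Case 2: setting (II) or (III), and $\|u^*\|\le a_0$.** Split the ball according to whether $\lambda\le\lambda^*$, and use (9) on each part. Take as $\xi$ the coefficients $c_j/\epsilon$, together with $u$ and $\tau$.

For small $a_0$, all evaluation points lie in $\Gamma$ and within $c_0$ of both $\theta_0$ and $\theta^*$. We may therefore take $H=C\epsilon(F_{\theta_0}\wedge F_{\theta^*})$. Since $1/p_*\le1/f_{\theta_0}+1/f_{\theta^*}$, the first half of (E) gives $\langle H\rangle\lesssim\epsilon$. Lemma B.2 applies.

**Case 3: setting (I), or $\|u^*\|>a_0$.** By (4),
$$|\lambda-\lambda^*|+\lambda^*\|\theta-\theta^*\|\le C\epsilon\le C\eta\lambda^*,\tag{10}$$
with $C$ independent of $\eta$. So $\lambda^*/2\le\lambda\le2\lambda^*$ and $\|\theta-\theta^*\|\le c_0$. Write
$$p_G-p_*=(\lambda^*-\lambda)h_0+g,\qquad g=\lambda f_\theta-\lambda^*f_{\theta^*}.$$
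The function $g$ is Lipschitz in $\xi=(\lambda-\lambda^*,\lambda^*(\theta-\theta^*))/\epsilon$ with envelope $H_1=C\epsilon F_{\theta^*}$, and it vanishes at $\xi=0$.

Since $\int F_{\theta^*}^2/p_*\le C$, we get $\langle g\rangle+\langle H_1\rangle\lesssim\epsilon$. Let $s$ be the largest value of $|\lambda-\lambda^*|$ on the ball. The triangle inequality gives $\langle sh_0\rangle\lesssim\epsilon$. If $s>0$, append $(\lambda-\lambda^*)/s$ to $\xi$. Lemma B.2 applies with $H=H_1+sh_0$. ∎

### B.3 Proof of Theorem 2.1(b)

Put $l=\log(e/\epsilon)$. By Lemma B.1, it suffices to show that $\mathcal F(\epsilon)$ has complexity $Cl$.

We use Warren's bound [20] in the form of [10, Corollary 2.1]. If $q\ge v$, then $q$ polynomials of degree at most $k$ in $v$ real variables realize at most $(8ekq/v)^v$ sign vectors in $\{-1,0,1\}^q$.

**Step 1 (Polynomial approximation).** Write $f_\theta(x)=\exp(z^\top T(x))$, where $T$ lists the monomials of degree at most two and $z=z(\theta)$ is bounded. Let $R^2=C_2l$ and $k=\lceil C_3l\rceil$, and put
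$$\tilde g_G=(1-\lambda)h_0-p_*+\lambda\mathbf 1_{\{\|x\|\le R\}}\sum_{j\le k}(z^\top T)^j/j!\,.$$
On $\{\|x\|\le R\}$ we have $|z^\top T|\le CR^2$. Choose $C_2$ large and then $C_3$ large. Then
$$|p_G-p_*-\tilde g_G|\le D:=e^{-k}\mathbf 1_{\{\|x\|\le R\}}+Ce^{-c\|x\|^2}\mathbf 1_{\{\|x\|>R\}},\qquad\int D\le2^{-40}\epsilon^4.$$
Thus $\langle D\rangle\le\kappa\epsilon/8$ for all $\kappa\ge2^{-17}\epsilon$.

**Step 2 (Choice of a basis).** The set $\mathcal S=\{\tilde g_G:h(p_G,p_*)\le\epsilon\}$ is bounded and spans a space of dimension $J\le(Cl)^d$. Its elements satisfy $\langle\tilde g_G\rangle\le4\epsilon$.

As in the construction of a barycentric spanner [1], choose $g_1,\dots,g_J\in\mathcal S$ whose absolute determinant is at least half the supremum. By Cramer's rule, every element of $\mathcal S$ equals $\sum_ic_ig_i$ with $|c_i|\le2$. Each $c_i$ is a linear functional of $\tilde g_G$. It is therefore given by a polynomial of degree at most $k+1$ in $(\lambda,z)$.

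**Step 3 (Counting).** Let $s=\kappa^2/(128J^2)$. Group the parameters by the signs of the polynomials $c_i-js$, for $i\le J$ and integers $|j|\le2/s+1$. The number of variables is fixed, so Warren's bound gives at most $(Cl/\kappa)^K$ groups.

Within a group, $|p_G-p_{G'}|\le s\sum_i|g_i|+2D$. Each group therefore lies in one bracket of size at most $4J\sqrt{2s}\,\epsilon+4\langle D\rangle\le\kappa\epsilon$. ∎

### B.4 Proof of Theorem 2.1(c)

The following lemma replaces the second half of (E). Note that the total mass of the weight $w$ in it need not be uniformly bounded.

**Lemma B.3.** *In setting (III), let $0<\lambda^*\le1/2$ and $w=f_{\theta^*}^2/p_*$. Let $(Q_j)$ be an orthonormal basis in $L^2(w)$ of the polynomials of degree at most two, and put $\mathcal E=(\sum_jQ_j^2)^{1/2}$. Then*
$$\int\mathcal E^2e^{c\mathcal E}w\le C,$$
*with constants independent of $G_*$.*

*Proof.* After an affine change of variables, $h_0$ is standard normal, $\Sigma^*$ is diagonal, and $\mu_i^*\ge0$ for all $i$. Then
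$$w\asymp\min\{e^{q},\,f_{\theta^*}/\lambda^*\},\qquad q(x)=\sum_i(\alpha_ix_i^2+\beta_ix_i),$$
where the coefficients are bounded and $\beta_i\ge0$. For $k\ge1$ let $A_k=\{w\ge e^{-k}\}$. Every $x\in A_k$ satisfies
$$q(x)\ge-Ck,\qquad\|x\|^2\le C(k+\log(1/\lambda^*)).$$

We associate with $x\in A_k$ a box on which $w$ is bounded below. Fix a small $\sigma\le1/4$ and put $z_i=1\vee(|x_i|/\sqrt k)$. Let $B_x$ be the box whose $i$th side is $[\sigma z_i,2\sigma z_i]$ if $\alpha_i<0$, and $[2\sigma z_i,3\sigma z_i]$ if $\alpha_i\ge0$. For $y\in B_x$,
$$\alpha_iy_i^2+\beta_iy_i\ge\frac{4\sigma^2}k(\alpha_ix_i^2+\beta_ix_i)-C.$$
If $z_i>1$, this follows term by term from the choice of the sides. If $z_i=1$, both polynomial terms in the display are bounded. Hence $q(y)\ge-C$.

Also $\|y\|^2\le C\sigma^2(1+\log(1/\lambda^*))$. For small $\sigma$ this gives $f_{\theta^*}(y)\ge c\lambda^*$. Therefore $w\ge c$ on $B_x$.

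Dividing the $i$th coordinate by $z_i$ maps $B_x$ to one of $2^d$ fixed boxes, and maps $x$ into $[-\sqrt k,\sqrt k]^d$. By equivalence of norms on quadratic polynomials,
$$\mathcal E(x)^2\le\frac{Ck^2}{|B_x|}\int_{B_x}\mathcal E^2w\qquad(x\in A_k).\tag{11}$$
Now $\int\mathcal E^2w=\binom{d+2}2$ and $|B_x|\ge\sigma^d$. So $\mathcal E\le Ck$ on $A_k$.

If $y\in B_x$, then $|x_i|\le\sqrt k\,y_i/\sigma$ and $|B_x|\ge3^{-d}\prod_iy_i$. Integrating (11) in $x$ and exchanging the integrals thus gives $\int_{A_k}\mathcal E^2dx\le Ck^{2+d/2}$. For small $c$, we conclude that
$$\int\mathcal E^2e^{c\mathcal E}w\le C\int_{A_1}\mathcal E^2w+C\sum_{k\ge2}e^{cCk-(k-1)}k^{2+d/2}\le C.\qquad∎$$

We return to the theorem. Its hypothesis makes $v_*$ at least a large multiple of $\sqrt{\ell_n/n}$. So for $\epsilon\ge\eta v_*$, the complexity bound of B.3 meets the requirement of Lemma B.1. It remains to prove bounded complexity for $\epsilon<\eta v_*$.

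Case 2 of B.2 used only the first half of (E), which holds for every Gaussian kernel. The same is true of Case 3 when $\lambda^*>1/2$. We may therefore assume (10) and $\lambda^*\le1/2$.

Write $\lambda f_\theta=\lambda^*f_{\theta^*}e^Q$ with $Q$ quadratic, so that $g=\lambda^*f_{\theta^*}(e^Q-1)$. Put $\zeta=\epsilon/\lambda^*\le\eta$. Since $p_*\ge h_0/2$, (10) gives $\langle(\lambda-\lambda^*)h_0\rangle\lesssim\epsilon$, and hence $\langle g\rangle\lesssim\epsilon$. Using $|e^Q-1|\ge\frac12(|Q|\wedge1)$ and $\lambda^*f_{\theta^*}\le p_*$, we obtain
$$\int(Q^2\wedge1)w\lesssim\zeta^2.$$

Let $s=\|Q\|_{L^2(w)}$, so that $|Q|\le s\mathcal E$. Since $Q^2\wedge1\ge Q^2-Q^4$, Lemma B.3 shows that the left side above is at least $s^2-Cs^4$. This is at least $s^2/2$ when $s\le s_0$, for a constant $s_0$. By scaling $Q$ down, the left side is at least $s_0^2/2$ when $s\ge s_0$. For small $\eta$ it follows that $s\lesssim\zeta$.

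Take as $\xi$ the number $(\lambda-\lambda^*)/\epsilon$, together with the coordinates of $Q/\zeta$ in the basis $(Q_j)$. Then $p_G-p_*$ is Lipschitz in $\xi$ with envelope
$$H=C\epsilon\,(h_0+f_{\theta^*}\mathcal Ee^{C\zeta\mathcal E}).$$
For small $\eta$, Lemma B.3 gives $\int H^2/p_*\lesssim\epsilon^2$. Lemma B.2 completes the proof. ∎

## C Proofs for the Convergence Rates and Lower Bounds

We record two consequences of the last inequality in (3). For any $G,G'$, with no ordering of the weights and with $W=\mathcal W(G,G')$,
$$\lambda'\le2\lambda\ \Rightarrow\ r^2|\lambda'-\lambda|\lesssim W,\qquad\qquad\lambda'\notin[\lambda/2,2\lambda]\ \Rightarrow\ \lambda r^2\lesssim W.\tag{12}$$

We also use Le Cam's two-point bound. Suppose a parameter takes values at distance $D$ under $G$ and $G'$. Then under one of the two, any estimator errs by at least $D/2$ with probability at least $\frac14(1-h^2(p_G,p_{G'}))^{2n}$.

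### C.1 Proof of Theorem 4.1

(a) Fix $G=(1/2,\theta)$ with $\theta$ interior and $r>0$. Changing $\lambda$ by $c/\sqrt n$ gives $h^2\lesssim1/n$, because $\int(f_\theta-h_0)^2/p_G\le4$. Changing $\theta$ by $c/\sqrt n$ gives $h^2\lesssim1/n$ by (S). In (III) we move only $\Sigma$, so that $N$ is linear in the displacement.

The weights $\lambda r$ and $r^2$ are bounded below at these points. The two-point bound gives both claims.

(b) We have $\mathbb E\|P_n-p_G\|_\rho^2\le1/n$, and changing one observation changes this norm by at most $2/n$. Moreover $\|p_{\widetilde G_n}-p_G\|_\rho\le2\|P_n-p_G\|_\rho$. By McDiarmid's inequality and Section 3, $W=\mathcal W(\widetilde G_n,G)$ satisfies
$$\mathbb P_G(W>t/\sqrt n)\le Ce^{-ct^2}\qquad(t>0).\tag{13}$$
By (3), $L_1\lesssim W$. It therefore suffices to prove $L_2\lesssim n^{-1/2}+W+\sqrt nW^2$.

Suppose first that $\tilde\lambda\tilde r^2<n^{-1/2}$, so that $L_2=\lambda r^2$. If $\tilde\lambda<\lambda/2$, apply (12). Otherwise use $r\le2\tilde r+2N(\theta-\tilde\theta)$ and (3) to get
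$$\lambda r^2\le2\lambda r\tilde r+CW\le\tfrac12\lambda r^2+4\tilde\lambda\tilde r^2+CW.$$
Hence $L_2\lesssim n^{-1/2}+W$.

Suppose next that $\tilde\lambda\tilde r^2\ge n^{-1/2}$. If $\tilde\lambda\le2\lambda$, apply (12). Otherwise (3) gives $\tilde\lambda\le\sqrt n(\tilde\lambda\tilde r)^2\le\sqrt n(\lambda r+CW)^2$. Then, by (12),
$$L_2\le r^2\tilde\lambda\le\sqrt n(\lambda r^2+CW)^2\lesssim\sqrt nW^2.\qquad∎$$

### C.2 Upper Bounds in Theorems 4.2 and 4.3

By Section 3, $L_1\lesssim\mathcal W\lesssim V\lesssim h$. In (I) we also have $L_2\le\mathcal W$. Integrating (1) over the relevant range of $t$ gives all upper bounds for these losses.

In (II) and (III), (12) gives $L_2\lesssim\mathcal W$ on the event $\{\hat\lambda\le2\lambda\}$. Off this event $\mathcal W\gtrsim\lambda r^2$. For $G\in\Xi_n$ and large $C_*$, this has probability $O(1/n)$ by (1). Since $L_2$ is bounded, the remaining upper bounds follow. ∎

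### C.3 A Lower Bound for the MLE

The next lemma shows that the likelihood can prefer a spurious component of negligible weight to a detectable true component.

**Lemma C.1.** *Let $B\subset\Gamma$ be a closed ball with center $\theta^*$. Assume that $f_\theta\neq h_0$ on $B$, and that $F_B=\sup_{\theta\in B}(f_\theta+\|\nabla f_\theta\|)$ satisfies $\int F_B^2/h_0<\infty$.*

*Suppose that for each large $n$ there are members $f_1,\dots,f_M$ of the kernel family, with $M=M_n\to\infty$ and $M\le n$, for which $I_{ij}=\int f_if_j/h_0$ is finite and*
$$\min_jI_{jj}\to\infty,\qquad I_{ij}\le\frac{\sqrt{I_{ii}I_{jj}}}M\quad(i\ne j),\qquad\int_{\{f_j\le n^{1/4}h_0\}}\frac{f_j^2}{h_0}\ge\frac{I_{jj}}2.\tag{14}$$
*Then there is $c_*>0$ such that $G_*=(c_*\sqrt{\log M/n},\theta^*)$ satisfies $\mathbb P_{G_*}(\hat\theta_n\in B)\to0$. Consequently $\mathcal R_n\gtrsim\log M/n$. The minimax risk under $h^2$ is also at least of order $\log M/n$.*

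*Proof.* Put $\epsilon^2=\log M/(2n)$ and $\lambda_j=\epsilon/\sqrt{I_{jj}}=o(\epsilon)$. Let $p_j=(1-\lambda_j)h_0+\lambda_jf_j$. Write $\mathbb P_j$ and $\mathbb P_0$ for the laws of the sample under $p_j$ and $h_0$. Put $\bar{\mathbb P}=M^{-1}\sum_j\mathbb P_j$ and $\mathcal A=\{\hat\theta_n\in B\}$.

**Step 1 ($\bar{\mathbb P}$ is close to $\mathbb P_0$).** We use the second moment method, as in [16]. Since $\int p_ip_j/h_0=1+\lambda_i\lambda_j(I_{ij}-1)$,
$$\chi^2(\bar{\mathbb P}\,\|\,\mathbb P_0)\le M^{-1}e^{n\epsilon^2}+e^{n\epsilon^2/M}-1\le2M^{-1/2}$$
for large $n$. Hence $V(\bar{\mathbb P},\mathbb P_0)\le M^{-1/4}$.

**Step 2 (Each $p_j$ is far from $h_0$).** On $\{f_j\le n^{1/4}h_0\}$ we have $p_j\le2h_0$, so $(\sqrt{p_j}+\sqrt{h_0})^2\le6h_0$. Thus, for large $n$,
$$h^2(p_j,h_0)\ge\tfrac1{12}\lambda_j^2(I_{jj}/2-2)\ge\epsilon^2/25.$$
Any density estimator $\hat p$ gives the test $\mathbf 1\{h(\hat p,h_0)>\epsilon/10\}$ of $\mathbb P_0$ against $\bar{\mathbb P}$. By Step 1, its error probabilities sum to at least $1-M^{-1/4}$. This proves the minimax Hellinger bound.

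**Step 3 ($\mathcal A$ is unlikely under $\mathbb P_j$).** For $\theta\in B$ we have $V(p_G,h_0)\ge c\lambda$ by compactness, and $h(p_G,h_0)\le C\lambda$. Put $\delta=h(p_G,p_j)$. The triangle inequality gives
$$\lambda\le C(\delta+\lambda_j),\qquad\epsilon/5\le\delta+C\lambda.$$
Since $\lambda_j=o(\epsilon)$, it follows that $\delta>c\epsilon$ and $\lambda\le C\delta$.

Consider the submodel $\mathcal P_j=\{p_j\}\cup\{p_G:\theta\in B\}$ with true density $p_j\ge h_0/2$. Its Hellinger ball of radius $\delta$ has bounded complexity. This follows from Lemma B.2 with $\xi=(\lambda/\delta,\theta)$ and $H=C\delta(F_B+h_0)$.

On $\mathcal A$, the density $p_{\widehat G_n}$ is an MLE over $\mathcal P_j$, and its distance from $p_j$ exceeds $c\epsilon$. Lemma B.1 gives
$$\mathbb P_j(\mathcal A)\le Ce^{-cn\epsilon^2}\le CM^{-c'}.$$

**Step 4 (Change of measure).** Steps 1 and 3 give $\mathbb P_0(\mathcal A)\le CM^{-a}$ for some $a>0$. By the Cauchy–Schwarz inequality,
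$$\mathbb P_{G_*}(\mathcal A)^2\le\mathbb P_0(\mathcal A)\,\big(1+C(\lambda^*)^2\big)^n\le CM^{-a+Cc_*^2}.$$
This tends to zero for small $c_*$. Off $\mathcal A$ we have $L_1\gtrsim\lambda^*$, which gives the bound on $\mathcal R_n$. ∎

### C.4 The Example in Theorem 4.2(b)

Let $d=1$ and $\Gamma=[0,1]\times[1,2]$. Fix a smooth $\psi:\mathbb R\to[0,1]$ supported in $[-\frac18,\frac18]$, with $\psi(0)=1$. For $x\in(0,1)$ put
$$k_\mu(x)=x^4\psi\big((\mu-x)/x^2\big),\qquad Z(\mu)=\int_0^1(x^6+k_\mu)\,dx\le\tfrac{12}{35}.$$
Define the densities by the following table, and set them to zero elsewhere.

| | $(0,1)$ | $(1,2)$ | $(2,3)$ | $(3,4)$ | $(4,5)$ | $(5,6)$ | $(6,7)$ |
|---|---|---|---|---|---|---|---|
| $f_\theta$ | $x^6+k_\mu$ | $\frac12-Z(\mu)$ | $\frac{3+\mu}{24}$ | $\frac{3-\mu}{24}$ | $\frac{3+\Sigma}{24}$ | $\frac{3-\Sigma}{24}$ | $0$ |
| $h_0$ | $x^{12}$ | $\frac2{13}$ | $\frac2{13}$ | $\frac2{13}$ | $\frac2{13}$ | $\frac2{13}$ | $\frac2{13}$ |

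On the support of $k_\mu$ we have $8\mu/9\le x\le8\mu/7$ and $|1/x-1/\mu|\le1/7$. This support has measure $O(\mu^2)$.

**The hypotheses of [5].** In each linear relation of setting (I), the interval $(6,7)$ forces the coefficient of $h_0$ to vanish. The intervals in $(2,6)$ then force the other coefficients to vanish. So (I) holds.

We have $|\partial_\mu k_\mu|\le Cx^2$ and $|\partial_\mu^2k_\mu|\le C$. The kernel is therefore bounded and compactly supported, and its first derivatives are bounded and uniformly Lipschitz.

A net of $\Xi$ with mesh $c\kappa^2\epsilon^2$ shows that $\mathcal F(\epsilon)$ has complexity $C/\epsilon$. Hence $\mathcal J(\delta)\lesssim\delta\sqrt{\log(e/(\delta\wedge1))}$, which gives A2 (see also [5, Proposition 2.4]). By Lemma B.1, it also gives (1) for $t\ge C\sqrt{\log n}$.

Finally, $\int(\partial_\mu k_\mu)^2/x^6\le C\mu^{-2}\mu^2=C$. The other terms in (S) are clearly bounded, so (S) holds.

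**The lower bound.** Let $B$ be a ball in $\Gamma\cap\{\mu\ge1/2\}$. Then $F_B\le Cx^6$ on $(0,1)$, so $\int F_B^2/h_0<\infty$.

Let $M=\lfloor n^{1/40}\rfloor$, and let $f_j$ have parameter $(\mu_j,1)$ with $\mu_j=1/(M+j)$. The functions $k_{\mu_j}$ have disjoint supports, and
$$\int k_{\mu_j}^2/x^{12}\asymp M^2,\qquad\int x^6k_{\mu_j}/x^{12}\le C.$$
Hence $I_{jj}\asymp M^2$, and $I_{ij}\le C$ for $i\ne j$. All but $O(1)$ of $I_{jj}$ comes from the support of $k_{\mu_j}$, where $f_j/h_0\le CM^8\le n^{1/4}$. So (14) holds, and Lemma C.1 gives $\mathcal R_n\gtrsim\log n/n$. ∎

### C.5 Lower Bounds in Theorem 4.3

The bounds of order $1/n$ follow from the pairs in C.1(a). By Section 3, the densities in each pair are at Hellinger distance of order $n^{-1/2}$.

Now suppose that $\Sigma\prec2\Sigma_0$ fails somewhere on $\Omega$. By affine invariance we take $\theta_0=(0,I)$. Let $B$ be a small ball near $\theta_0$ that does not contain it. Put
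$$M=\lfloor(\log n)^{1/11}\rfloor,\qquad\gamma=M^{-6},\qquad t_j=j/M^2\quad(j\le M).$$
By convexity, some $\Sigma\in\Omega$ has largest eigenvalue $2-\gamma$. Let $e$ be a corresponding unit eigenvector, and let $f_j$ be the $N(t_je,\Sigma)$ density. Since $t_j\le1/M$, these densities belong to the model for large $n$.

Completing the square shows that $f_j^2/h_0=I_{jj}\,\varphi_j$. Here $\varphi_j$ is the Gaussian density with mean $2t_je/\gamma$ and covariance $\Sigma(2I-\Sigma)^{-1}$, and
$$I_{jj}=\det\big(\Sigma(2I-\Sigma)\big)^{-1/2}e^{t_j^2/\gamma}\ge(2\gamma)^{-1/2}.$$
For $i\ne j$,
$$\frac{I_{ij}}{\sqrt{I_{ii}I_{jj}}}=\int\sqrt{\varphi_i\varphi_j}=\exp\Big(-\frac{(t_i-t_j)^2}{2\gamma(2-\gamma)}\Big)\le e^{-M^2/4}.$$

The mean of $\varphi_j$ has norm at most $2M^5$, and its covariance is at most $2M^6I$. For large $n$, at least half of its mass therefore lies in $\{\|x\|\le3M^5\}$. On this set,
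$$f_j/h_0\le Ce^{9M^{10}/2}\le n^{1/4}.$$
So (14) holds with $\log M\asymp\ell_n$, and Lemma C.1 completes part (a).

For the example in part (c), setting (I) holds because distinct Gaussian densities are linearly independent and $h_0/f_\theta$ is never a polynomial. The same $f_j$ apply, with $B$ any ball in the interior of $\Gamma$. ∎

### C.6 Proof of Theorem 4.4

Note that $\delta\le\epsilon/(\lambda r^2)\le1/C_0$. For $|z|\le\delta$ put $G^z=(\lambda/(1-z),\theta_0+u_{1-z})$. Its parameters differ from those of $G$ by
$$\frac{\lambda z}{1-z},\qquad-zm,\qquad z(mm^\top-S)-z^2mm^\top.\tag{15}$$

(a) We use the alternatives $G^z$ and $G^e=(\lambda,\theta+(\epsilon/\lambda)e)$, where $e$ is a unit vector. They lie within $O(1/C_0)$ of $G$, and hence in $\Xi$.

For each of them, $h\lesssim\mathcal W$. If $\|u\|\le a_0$, then (9) bounds the difference of the densities by $C\mathcal WF_{\theta_0}$. Otherwise (4) bounds it by $C\mathcal W(h_0+F_\theta)$. For small $c_0$, these envelopes have bounded norms in $L^2(1/h_0)$ over $\theta\in\Gamma'$. Since $p_G\ge(1-\bar\lambda)h_0$, the claim follows. By Theorem 3.2,
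$$h(p_G,p_{G^e})\lesssim\epsilon,\qquad h(p_G,p_{G^z})\lesssim\lambda|z|\,\omega_{1-z}(u).$$

The alternatives $G^e$ move $\mu$ or $\Sigma$ by $\epsilon/\lambda$. Next take $z$ attaining the maximum in the definition of $\delta$. Then $h(p_G,p_{G^z})\lesssim\epsilon$, and by (15), $G^z$ moves $\lambda$ by at least $\lambda\delta/2$ and $\mu$ by $\delta\|m\|$. For $\Sigma$ there are two cases.

- If $\|S-mm^\top\|\ge2\delta\|m\|^2$, the same $G^z$ moves $\Sigma$ by at least $\frac13(\delta\|S-mm^\top\|+\delta^2\|m\|^2)$.
- Otherwise, taking $C_0\ge8$, the norm $\|3S-mm^\top+2z\,mm^\top\|$ lies between $\|m\|^2$ and $3\|m\|^2$ for all $|z|\le\delta$. So both $G^{\delta}$ and $G^{-\delta}$ lie within Hellinger distance $C\epsilon$ of $G$. By (15), one of them moves $\Sigma$ by at least $\max\{\delta\|S-mm^\top\|,\delta^2\|m\|^2\}$.

Thus, for each $\psi$, some alternative within Hellinger distance $C\epsilon$ moves $\psi$ by at least $cR_\psi$. For large $C_0$ we have $C^2\epsilon^2\le1/2$, and the two-point bound gives the claim.

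(b) Let $G'$ be the estimator. By (13), or by Theorem 2.1 for the MLE, $\mathcal W(G,G')\le c'\epsilon$ with probability at least $1-Ce^{-ct^2}$. Here $c'$ is a constant that we may take as small as needed.

On this event, (12) gives $\tau=\lambda/\lambda'\in[1/2,2]$. By Theorem 3.2, the right side of (2) is at most $\epsilon$. Hence $z=1-\tau$ satisfies $|z|\le\delta$, and $\|u'-u_{1-z}\|\le2\epsilon/\lambda$. The three error bounds now follow from (15). ∎
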